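\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cl}[tm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[tm]{Remark}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\kn}{\mathrm K(n)^*}
\newcommand{\Fv}{\mathbb F_2[v_n^{\pm1}]}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathcal U}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Morava K-theory of orthogonal groups via a quadric]{Morava K-theory of orthogonal groups\\ via two identities on a quadric}
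\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Geldhauser, Lavrenov, Petrov and Sechin which describes the algebraic Morava K-theory ring of the split group $\SO_m$ and shows that it stabilizes as $m$ grows. The generators are obtained by pulling back the class of a maximal linear subspace of a split quadric. This class satisfies two identities. The first gives the stabilization and the additive structure, and the second gives the multiplicative relations. The case of spin groups follows.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split semisimple group and let $A^*$ be an oriented cohomology theory. The ring $A^*(G)$ governs the decompositions of the $A$-motives of twisted flag varieties of $G$, see~\cite{PS}. Apart from Chow theory and $\mathrm K^0$, few such rings are known explicitly.

This article concerns the split special orthogonal group $\SO_m$ over a field of characteristic~$0$ and the algebraic Morava K-theory $\kn$ with coefficient ring $\Fv$. The ring $\kn(\SO_m)$ was determined by Geldhauser, Lavrenov, Petrov and Sechin~\cite{GLPS}. We prove their theorem using only the basic properties of algebraic cobordism and the classical description of the Chow ring of a maximal orthogonal Grassmannian.

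\subsection{Overview of results}

The following statement combines Theorems~1.1 and~6.13 of~\cite{GLPS}.

\begin{tm}[Geldhauser--Lavrenov--Petrov--Sechin]\label{main}
For all $n,m\geq1$ there is an isomorphism of graded $\Fv$-algebras
$$
\kn(\SO_m)\cong\Fv[e_1,e_3,\ldots,e_{2r-1}]\Big/\Big(e_{2i-1}^{2^{k_i}},\ 1\leq i\leq r\Big),
$$
where $\deg e_a=a$ and, with $m'=\min(m,2^{n+1})$,
$$
r=\left\lfloor\frac{m'+1}{4}\right\rfloor,\qquad k_i=\left\lfloor\log_2\frac{m'-1}{2i-1}\right\rfloor.
$$
For $m\leq2^{n+1}$ this algebra is isomorphic to $\CH^*(\SO_m)\otimes\Fv$. For $m\geq2^{n+1}+1$ the restriction map $\kn(\SO_m)\to\kn(\SO_{m-2})$ is an isomorphism.
\end{tm}

Put $s=\lfloor\frac{m-1}{2}\rfloor$. Let $Q$ be the split quadric of dimension $2s-1$, let $h\in\Omega^1(Q)$ be the hyperplane class in algebraic cobordism, and let $l\in\Omega^s(Q)$ be the class of a maximal linear subspace. If $[2](t)$ is the $2$-series of the formal group law and $b(t)=[2](t)/t$, then
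$$
h^s=b(h)\,l\qquad\text{and}\qquad l^2=0.
$$
Let $X_s$ be the variety of maximal linear subspaces of $Q$, with tautological bundle $\UU_s$. The projective bundle $\PP(\UU_s)$ maps to $Q$, and we \emph{define} $e_i\in\Omega^i(X_s)$ by writing the pullback of $l$ as $\sum e_ih^{s-i}$. The cohomology of $\SO_m$ is that of $X_s$ modulo the Chern classes of $\UU_s^\vee$, and the theorem follows from two claims, one for each identity.

\begin{enumerate}[(i)]
\item \emph{Chern classes.} By the first identity, the Chern classes generate the ideal $(e_i\mid i\geq2^n)$ of $\kn(X_s)$. Hence $\kn(\SO_m)\cong\kn(X_{\min(s,\,2^n-1)})$. This gives both the stabilization and the rank (Theorem~\ref{stab}).
\item \emph{Squares.} By the second identity, $e_i^2\in(e_{2i},e_{2i+1},\ldots,e_s)$ in $\kn(X_s)$ for $s<2^n$. Since squaring is additive, this gives all the relations (Lemma~\ref{square}).
\end{enumerate}

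\subsection{Overview of earlier work}

The Chow ring of $\SO_m$ is due to Marlin~\cite{Ma}, see also~\cite{Kac}. The method of computing the cohomology of a group as a quotient of that of a flag variety goes back to Grothendieck~\cite{Gr}. It was extended to oriented theories by Gille and Zainoulline~\cite{GZ} and was recently made algorithmic by Gandhi~\cite{Ga}.

The proof of Theorem~\ref{main} in~\cite{GLPS} has three parts. The stabilization is obtained from a Leray--Hirsch theorem and Demazure operators on the complete flag variety. The rank is found with Vishik's theorem on relations in algebraic cobordism~\cite{Vcob}, which rests on symmetric operations. The multiplication is then recovered by a lifting theorem for Hopf algebras, which corrects the generators step by step. The sequel~\cite{GLPS2} builds on these results. Here claim~(i) replaces the first two parts and claim~(ii) replaces the third. We need no cohomology operations, no topological filtration and no comultiplication, and our generators require no correction.

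Several ingredients of our argument are known. The two identities belong to the multiplication table in~\cite[Proposition~4.1]{GLPS}, and the first of them is also the starting point for the stabilization there. We include their short proof, which~\cite{GLPS} credits to Ananyevskiy. In Chow theory, the construction of generators on $X_s$ from linear subspaces of $Q$ is due to Vishik~\cite{Vgr}, and the expression $\sum e_ih^{s-i}$ occurs in the formula for the coaction in~\cite[Lemma~7.2]{PS}.

The work closest to our Section~\ref{sec-cob} is that of Petrov, Wohlschlager and Zolotarev on a conjecture of Karpenko~\cite[Section~4]{PWZ}. They construct generators of $\Omega^*(X_s)$, express the Chern classes through them by the linear forms~\eqref{rho} below, and use the absence of torsion to show that they are compatible with restriction. The leading terms of these forms appear earlier in Yagita's work~\cite{Ya}. Thus Proposition~\ref{gens} is a variant of results of~\cite{PWZ}, and claim~(i) could also be deduced from them. The generators of~\cite{PWZ} are K\"unneth components of the pushforward of an auxiliary class. Ours come from a pullback, which is a ring homomorphism. This shortens the construction and, more importantly, makes the identity $l^2=0$ available. As far as we know, the resulting argument for claim~(ii) is new. No result of~\cite{GLPS}, \cite{GLPS2} or~\cite{PWZ} is assumed below.

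\section{Background on oriented cohomology theories}

\subsection{Free theories}

All varieties are smooth and quasi-projective over a fixed field of characteristic $0$. We write $\Omega^*$ for algebraic cobordism and $\LL=\Omega^*(\pt)$ for the Lazard ring. A \emph{free theory} is a theory $A^*=\Omega^*\otimes_\LL R$, where $R$ is a graded $\LL$-algebra. A cobordism class and its image in $A^*$ are denoted by the same letter.

We use the following basic facts from~\cite{LM}. Free theories satisfy the projection formula, the Whitney formula, and homotopy invariance for torsors under vector bundles. For a smooth closed subvariety $Z\subset Y$ of codimension $c$ the localization sequence
$$
A^{*-c}(Z)\to A^*(Y)\to A^*(Y\setminus Z)\to0
$$
is exact. In particular, for the complement of the zero section in a line bundle $L$ on $Y$, pullback induces an isomorphism
\begin{equation}\label{line}
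A^*(Y)/\big(c_1(L)\big)\cong A^*(L\setminus0).
\end{equation}
The class of a smooth divisor $D$ is $c_1(\OO(D))$. If $\EE$ is a vector bundle of rank $d$ on $Y$, $\PP(\EE)$ is the bundle of lines in $\EE$, and $h=c_1(\OO(1))$, then the projective bundle theorem reads
\begin{equation}\label{pbt}
A^*(\PP(\EE))=A^*(Y)[h]\Big/\Big(\sum_{i=0}^d(-1)^ic_i(\EE^\vee)\,h^{d-i}\Big).
\end{equation}
Finally, $\Omega^*\otimes_\LL\mathbb Z=\CH^*$, and $\Omega^i(Y)=0$ for $i>\dim Y$. Thus cobordism classes of positive degree are nilpotent. We put $\Ch^*=\CH^*/2$.

\subsection{Morava K-theory}

Let $F$ be the universal formal group law, and put
$$
[2](t)=F(t,t)=\sum_{j\geq1}b_jt^j,\qquad b(t)=[2](t)/t=2+b_2t+b_3t^2+\cdots.
$$
The theory $\kn$ is the free theory over $\Fv$, $\deg v_n=1-2^n$, whose formal group law comes from the universal $2$-typical one by setting $2=0$ and $v_i=0$ for $i\neq n$. We only need to know that in this theory
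\begin{equation}\label{two}
[2](t)=v_nt^{2^n},
\end{equation}
see~\cite[A2.2.3 and A2.2.4]{Rav}.

\subsection{Cellular varieties}

If $Y$ is projective and cellular, then $\Omega^*(Y)$ is a free graded $\LL$-module of finite rank~\cite[Corollary~2.9]{VY}. In particular, it is a torsion-free abelian group.

\begin{lm}\label{lift}
Let $Y$ be projective and cellular. Homogeneous elements of $\Omega^*(Y)$ that give an $\mathbb F_2$-basis of $\Ch^*(Y)$ also give an $\Fv$-basis of $\kn(Y)$.
\end{lm}

\begin{proof}
By the graded Nakayama lemma they generate the free $\LL/2$-module $\Omega^*(Y)/2$. Their number equals its rank, so they form a basis. Now extend scalars to $\Fv$.
\end{proof}

\section{Background on orthogonal groups}

\subsection{Maximal orthogonal Grassmannians}

For $s\geq0$ let $V_s$ be the space with basis $u,w_1,w_1',\ldots,w_s,w_s'$ and quadratic form $x_0^2+x_1y_1+\cdots+x_sy_s$. Let $V_s^+=V_s\perp\langle u'\rangle$, where the form takes the value $-1$ on $u'$. The subspaces
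$$
W_s=\langle w_1,\ldots,w_s\rangle\subset V_s,\qquad W_s^+=W_s\oplus\langle u+u'\rangle\subset V_s^+
$$
are maximal totally isotropic. We have $\SO_{2s+1}=\SO(V_s)$ and $\SO_{2s+2}=\SO(V_s^+)$. In both cases $\SO_{m-2}\subset\SO_m$ is the subgroup fixing $w_s$ and $w_s'$.

Let $X_s$ be the variety of $s$-dimensional totally isotropic subspaces of $V_s$. It is projective and cellular, and $X_0=\pt$. Let $\UU_s$ be its tautological bundle, and put $c_i=c_i(\UU_s^\vee)$. For $j\leq s$ we have an embedding
$$
\iota\colon X_j\to X_s,\qquad U\mapsto U\oplus\langle w_{j+1},\ldots,w_s\rangle,
$$
and $\iota^*\UU_s=\UU_j\oplus\OO^{s-j}$. For $s=\lfloor\frac{m-1}2\rfloor$ define
$$
\pi\colon\SO_m\to X_s,\qquad \pi(g)=\begin{cases}gW_s,&m=2s+1,\\ gW_s^+\cap V_s,&m=2s+2.\end{cases}
$$
The maps $\pi$ commute with the embeddings $\SO_{m-2}\subset\SO_m$ and $X_{s-1}\subset X_s$.

\subsection{The Chow ring}\label{chow}

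We use the following classical description, see~\cite[\S86]{EKM}, in particular Theorem~86.12 and Proposition~86.13 there. In the torsion-free ring $\CH^*(X_s)$ one has $c_i=2\eps_i$ for unique elements $\eps_1,\ldots,\eps_s$. The square-free monomials in the $\eps_i$ form a basis, and
$$
\eps_i^2=\eps_{2i}\quad\text{in }\Ch^*(X_s),
$$
where $\eps_i=0$ for $i>s$. For odd $a\leq s$ let $d_a$ be the least power of $2$ such that $ad_a>s$. Writing exponents in base $2$, we can restate the description modulo $2$ as
\begin{equation}\label{chring}
\Ch^*(X_s)=\mathbb F_2[\eps_a\mid a\leq s\text{ odd}]\big/\big(\eps_a^{d_a}\big).
\end{equation}

\subsection{From the Grassmannian to the group}

The next lemma is a form of Grothendieck's argument~\cite{Gr}.

\begin{lm}\label{group}
For every free theory $A^*$ the map $\pi^*$ induces an isomorphism
$$
A^*(X_s)/(c_1,\ldots,c_s)\cong A^*(\SO_m).
$$
\end{lm}

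\begin{proof}
Let $\EE$ be a vector bundle of rank $d$ on $Y$, with frame bundle $\Fr(\EE)$. Over $\PP(\EE)$ we have $\EE\setminus0=\OO(-1)\setminus0\cong\OO(1)\setminus0$, so~\eqref{line} and~\eqref{pbt} give $A^*(\EE\setminus0)=A^*(Y)/(c_d(\EE^\vee))$. On $\EE\setminus0$ let $\EE'$ be the quotient of $\EE$ by the tautological trivial line subbundle. The duals of $\EE$ and $\EE'$ have the same Chern classes there, and $\Fr(\EE)\to\Fr(\EE')$ is a $\mathbb G_{\mathrm a}^{d-1}$-torsor. By induction on $d$,
$$
A^*(\Fr(\EE))=A^*(Y)\big/\big(c_1(\EE^\vee),\ldots,c_d(\EE^\vee)\big).
$$

Let $m$ be odd. Then $X_s=\SO_m/P$, where $P$ is the stabilizer of $W_s$. The map $P\to\mathrm{GL}(W_s)$ is surjective, and its kernel $N$ is unipotent. Hence $\SO_m/N=\Fr(\UU_s)$, and $\SO_m\to\SO_m/N$ is a tower of $\mathbb G_{\mathrm a}$-torsors. The claim follows by homotopy invariance.

For even $m$ the same argument applies to the orbit $X_s^+$ of $W_s^+$ and its tautological bundle $\UU_s^+$. Intersection with $V_s$ is an isomorphism $X_s^+\cong X_s$, see~\cite[\S85]{EKM}. The line bundle $\UU_s^+/\UU_s\cong(V_s^+/V_s)\otimes\OO$ is trivial, so the duals of $\UU_s^+$ and $\UU_s$ have the same Chern classes.
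\end{proof}

\section{Cobordism ring of a split maximal orthogonal Grassmannian}\label{sec-cob}

\subsection{Two identities on a quadric}

Let $s\geq1$ and let $Q\subset\PP(V_s)=\PP^{2s}$ be the quadric of isotropic lines. Put $h=c_1(\OO_Q(1))$, and let $l\in\Omega^s(Q)$ be the class of $\PP(W_s)$.

\begin{lm}\label{quadric}
In $\Omega^*(Q)$ one has $h^s=b(h)\,l$ and $l^2=0$.
\end{lm}

\begin{proof}
Since $\dim Q=2s-1$, we have $l^2=0$ and $h^sl=0$.

As sets, $Q\cap\PP(W_s^\perp)=\PP(W_s)$. So on $Q\setminus\PP(W_s)$ the bundle $\OO(1)$ is pulled back from $\PP(V_s/W_s^\perp)=\PP^{s-1}$, and $h^s$ vanishes there. By localization, $h^s$ is a pushforward from $\PP(W_s)$, that is, $h^s=p(h)\,l$ with $p\in\LL[t]$. Push this equality forward to $\Omega^*(\PP^{2s})=\LL[t]/(t^{2s+1})$. The class of $Q$ is $c_1(\OO(2))=t\,b(t)$ and the class of $\PP(W_s)$ is $t^{s+1}$, so we get $t^{s+1}b(t)=t^{s+1}p(t)$. Hence $p\equiv b$ modulo $t^s$, and $p(h)\,l=b(h)\,l$.
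\end{proof}

\subsection{The generators}

Put $C_s(t)=t^s-c_1t^{s-1}+\cdots+(-1)^sc_s$. By~\eqref{pbt}, the ring
$$
\Omega^*(\PP(\UU_s))=\Omega^*(X_s)[h]/\big(C_s(h)\big)
$$
is free over $\Omega^*(X_s)$ with basis $1,h,\ldots,h^{s-1}$. A point of $\PP(\UU_s)$ is a line in a maximal isotropic subspace. Forgetting the subspace defines a morphism $f\colon\PP(\UU_s)\to Q$ with $f^*h=h$. We define $e_i\in\Omega^i(X_s)$ by
$$
f^*l=E_s(h),\qquad E_s(t)=e_1t^{s-1}+e_2t^{s-2}+\cdots+e_s.
$$
We also put $e_i=0$ for $i>s$, $C_0=1$ and $E_0=0$. Applying $f^*$ to Lemma~\ref{quadric}, we get
\begin{align}
h^s&=b(h)\,E_s(h),\label{first}\\
E_s(h)^2&=0.\label{second}
\end{align}
Note that for $1\leq i\leq s$ the coefficient of $t^{s-i}$ in the series $b(t)E_s(t)$ is
\begin{equation}\label{rho}
\rho_i=2e_i+b_2e_{i+1}+\cdots+b_{s-i+1}e_s.
\end{equation}

\begin{prop}\label{gens}\
\begin{enumerate}[{\rm a)}]
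\item The image of $e_i$ in $\CH^*(X_s)$ is $(-1)^{i-1}\eps_i$.
\item The ideals $(c_1,\ldots,c_s)$ and $(\rho_1,\ldots,\rho_s)$ of $\Omega^*(X_s)$ coincide.
\item The map $\iota^*\colon\Omega^*(X_s)\to\Omega^*(X_j)$ sends $e_i$ to $e_i$ for $i\leq j$, and to $0$ for $i>j$.
\end{enumerate}
\end{prop}

\begin{proof}
a) The coordinates of $h^s$ in the basis $h^{s-i}$, $1\leq i\leq s$, are $(-1)^{i-1}c_i$. In Chow theory $b(t)=2$, so~\eqref{first} gives $(-1)^{i-1}c_i=2e_i$.

b) Write $b(t)E_s(t)=\sum_{i=1}^s\rho_it^{s-i}+t^sy(t)$. Then~\eqref{first} becomes
$$
\big(1-y(h)\big)\,h^s=\sum_{i=1}^s\rho_ih^{s-i}.
$$
The element $y(h)$ lies in the ideal generated by the $e_i$, so it is nilpotent. Thus multiplication by $1-y(h)$ is an automorphism of the free $\Omega^*(X_s)$-module $\Omega^*(\PP(\UU_s))$. It takes the vector with coordinates $\pm c_i$ to the vector with coordinates $\rho_i$. So each of these two families consists of linear combinations of the other.

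c) We have $\iota^*C_s(t)=t^{s-j}C_j(t)$. Apply $\iota^*$ to~\eqref{first} for $X_s$, and multiply~\eqref{first} for $X_j$ by $h^{s-j}$. This gives
$$
b(h)\,\iota^*E_s(h)=h^s=b(h)\,h^{s-j}E_j(h)
$$
in the ring $\Omega^*(\PP(\iota^*\UU_s))=\Omega^*(X_j)[h]/(h^{s-j}C_j(h))$. This ring is torsion-free and $b(h)-2$ is nilpotent, so $b(h)$ is not a zero divisor. Cancelling it, we get $\iota^*E_s(t)=t^{s-j}E_j(t)$, because both polynomials have degree less than $s$.
\end{proof}

\section{Stabilization of the Morava K-theory}

For $i\geq1$ let $I_i$ be the ideal $(e_i,e_{i+1},\ldots,e_s)$ of $\kn(X_s)$. In particular, $I_i=0$ for $i>s$.

\begin{lm}\label{kernel}
For $0\leq j\leq s$ the map $\iota^*\colon\kn(X_s)\to\kn(X_j)$ is surjective with kernel $I_{j+1}$.
\end{lm}

\begin{proof}
By Proposition~\ref{gens}\,a), Subsection~\ref{chow} and Lemma~\ref{lift}, the square-free monomials in the $e_i$ form bases on both sides. Now apply Proposition~\ref{gens}\,c).
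\end{proof}

By~\eqref{two} we have $\rho_i=v_ne_{i+2^n-1}$ in $\kn(X_s)$. Since $v_n$ is invertible, Proposition~\ref{gens}\,b) gives
\begin{equation}\label{chern}
(c_1,\ldots,c_s)=I_{2^n}\quad\text{in }\kn(X_s).
\end{equation}

\begin{tm}\label{stab}
Let $s=\lfloor\frac{m-1}2\rfloor$ and $s'=\min(s,2^n-1)$. The rule $\pi^*x\mapsto\iota^*x$ for $x\in\kn(X_s)$ defines an isomorphism of graded algebras
$$
\kn(\SO_m)\cong\kn(X_{s'}).
$$
For $m\geq2^{n+1}+1$ the restriction map $\kn(\SO_m)\to\kn(\SO_{m-2})$ is an isomorphism.
\end{tm}

\begin{proof}
Both $\pi^*$ and $\iota^*$ are surjective with kernel $I_{2^n}$: the former by Lemma~\ref{group} and~\eqref{chern}, the latter by Lemma~\ref{kernel}. If $m\geq2^{n+1}+1$, then $s'=2^n-1$ for both $m$ and $m-2$. Since the maps $\pi$ commute with the embeddings, the restriction map corresponds to the identity of $\kn(X_{2^n-1})$.
\end{proof}

\section{Computation of the Morava K-theory ring}\label{sec-ring}

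It remains to compute the ring $\kn(X_s)$ for $s<2^n$. Here we use the second identity.

\begin{lm}\label{square}
Let $s<2^n$. If $x\in I_i$, then $x^2\in I_{2i}$.
\end{lm}

\begin{proof}
Squaring is a ring endomorphism of $\kn(X_s)$, so it suffices to prove that $e_i^2\in I_{2i}$ for all $1\leq i\leq s$. Put $j=\min(s,2i-1)$, so that $I_{2i}=I_{j+1}$. By Lemma~\ref{kernel} and Proposition~\ref{gens}\,c) we have to show that $e_i^2=0$ in $\kn(X_j)$.

Since $j<2^n$, the classes $c_1,\ldots,c_j$ vanish in $\kn(X_j)$ by~\eqref{chern}. Therefore~\eqref{second} reads
$$
e_1^2h^{2(j-1)}+e_2^2h^{2(j-2)}+\cdots+e_j^2=0\quad\text{in }\kn(X_j)[h]/(h^j).
$$
As $0\leq2(j-i)<j$, the coefficient $e_i^2$ of $h^{2(j-i)}$ is zero.
\end{proof}

Recall that $d_a$ is the least power of $2$ with $ad_a>s$.

\begin{tm}\label{ring}
For $s<2^n$ one has
$$
\kn(X_s)=\Fv[e_a\mid a\leq s\text{ \rm odd}]\big/\big(e_a^{d_a}\big).
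$$
\end{tm}

\begin{proof}
Since $e_a\in I_a$, repeated use of Lemma~\ref{square} gives $e_a^{d_a}\in I_{ad_a}=0$. Since $e_a$ lifts $\eps_a\in\Ch^a(X_s)$, the monomials $\prod_{a\text{ odd}}e_a^{\nu_a}$ with $0\leq\nu_a<d_a$ form a basis of $\kn(X_s)$ by~\eqref{chring} and Lemma~\ref{lift}. So the $e_a$ generate the algebra, and there are no further relations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{stab} proves the stabilization and identifies $\kn(\SO_m)$ with $\kn(X_{s'})$, where $s'=\lfloor\frac{m'-1}2\rfloor<2^n$. Apply Theorem~\ref{ring} to $X_{s'}$. The number of odd $a\leq s'$ is $\lfloor\frac{m'+1}4\rfloor=r$. For such an $a=2i-1$, the inequality $2^ka>s'$ is equivalent to $2^{k+1}>(m'-1)/a$, so $d_a=2^{k_i}$. This is the required presentation.

Finally, the $c_i$ vanish in $\Ch^*(X_s)$, so $\Ch^*(\SO_m)=\Ch^*(X_s)$ by Lemma~\ref{group}. For $m\leq2^{n+1}$ we have $s'=s$, and comparison with~\eqref{chring} gives $\kn(\SO_m)\cong\CH^*(\SO_m)\otimes\Fv$.
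\end{proof}

\begin{rk}
For $s<2^n$ the argument uses only that $b_1=\cdots=b_{2^n-1}=0$ in the coefficient ring, and not that $v_n$ is invertible. So for $m\leq2^{n+1}$ the same presentation holds in every free theory with this property. This includes connective Morava K-theory, cf.~\cite[Theorem~6.10]{GLPS}.
\end{rk}

\section{Application: spin groups}

We also recover~\cite[Corollary~6.15]{GLPS}. As in that paper, the point is that the generator of degree $1$ can be replaced by the first Chern class of a suitable line bundle.

\begin{cl}
For $m\geq3$, in the notation of Theorem~\ref{main},
$$
\kn(\Spin_m)\cong\Fv[e_3,\ldots,e_{2r-1}]\Big/\Big(e_{2i-1}^{2^{k_i}},\ 2\leq i\leq r\Big).
$$
For $m\geq2^{n+1}+1$ the restriction map $\kn(\Spin_m)\to\kn(\Spin_{m-2})$ is an isomorphism.
\end{cl}

\begin{proof}
Let $\Gamma_m$ be the even Clifford group~\cite[\S23]{KMRT}. It is a $\mathbb G_{\mathrm m}$-torsor over $\SO_m$, so $\Gamma_m=L_m\setminus0$ for a line bundle $L_m$, which restricts to $L_{m-2}$ on $\SO_{m-2}$. The spinor norm $\Gamma_m\to\mathbb G_{\mathrm m}$ has kernel $\Spin_m$ and the section $t\mapsto(w_1+tw_1')(w_1+w_1')$. Hence $\Gamma_m\cong\Spin_m\times\mathbb G_{\mathrm m}$ as a variety. Using~\eqref{line} twice, we see that pullback induces an isomorphism
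$$
A^*(\SO_m)/\big(c_1(L_m)\big)\cong A^*(\Spin_m)
$$
for every free theory $A^*$. The stabilization now follows from Theorem~\ref{stab}, and we may assume that $m\leq2^{n+1}$.

By Lemma~\ref{group} there is $x\in\Omega^1(X_s)$ with $\pi^*x=c_1(L_m)$. The group $\Spin_m$ is simply connected, so its Picard group is trivial. Therefore $x$ maps to the generator $\eps_1$ of $\Ch^1(X_s)=\Ch^1(\SO_m)$. Moreover, $x$ restricts to zero on $X_0=\pt$, so its image in $\kn(X_s)$ lies in $I_1$ by Lemma~\ref{kernel}. These are the only two properties of $e_1$ used in the proof of Theorem~\ref{ring}. So that theorem holds with $x$ in place of $e_1$, and it remains to factor out $x$.
\end{proof}

\end{document}
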